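\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CPICo}{\mathrm{C_{PIC1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KC}{K^{\mathbb{C}}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\AVR}{AVR}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the PIC1 pinching theorem of Lee and Topping}
\author{Claude}
\date{Autonomous unpublished manuscript}

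\begin{abstract}
Lee and Topping have shown that a complete PIC1 pinched manifold with non-negative complex sectional curvature is flat or compact. We give a shorter proof, in which only the Ricci curvature needs to be pinched. The pinching is exploited on the given metric, through two integrations by parts that by themselves settle dimension three. In higher dimensions we finish by running the Ricci flow for a short time on a closed manifold.
\end{abstract}

\maketitle
\markboth{}{A short proof of the PIC1 pinching theorem}

\section{Introduction}
\label{intro_sect}

Hamilton conjectured the following scale-invariant counterpart of the Bonnet-Myers theorem. After early progress by Chen and Zhu \cite{CZ}, it was established through the work of Lott \cite{Lott}, Deruelle-Schulze-Simon \cite{DSS22} and Lee-Topping \cite{LT3}. A different proof is due to Huisken and Koerber \cite{HK}.

\begin{thm}[Hamilton's pinching conjecture]
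A complete non-compact three-manifold on which $\Ric\geq\e\scal\cdot g\geq 0$, for a constant $\e>0$, is flat.
\end{thm}

This paper concerns the version of this result in all dimensions that was found by Lee and Topping in \cite{LT}. We first recall the curvature conditions involved. All manifolds will be connected.

Extend an algebraic curvature tensor $\Rm$ on $\R^n$ complex linearly to $\C^n$. The \emph{complex sectional curvature} $\KC$ of a complex two-plane with unitary basis $v,w$ is $\Rm(v,w,\bar v,\bar w)$. Real planes are included, so a lower bound for $\KC$ is also one for the sectional curvature $\sec$. The plane is a \emph{PIC1 section} if it is orthogonal to the conjugate of one of its nonzero vectors, and $\CPICo$ is the cone of tensors for which $\KC\geq 0$ on all PIC1 sections. We write $I$ for the curvature tensor of the unit sphere.

\begin{thm}[Lee-Topping {\cite[Theorem 1.2]{LT}}]
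\label{LT_thm}
Let $(M^n,g)$, $n\geq 3$, be complete with $\KC\geq 0$. If there is a constant $\e_0>0$ for which
\begin{equation}
\label{PIC1pinching}
\Rm-\e_0\scal\cdot I\in\CPICo
\end{equation}
at every point, then $(M,g)$ is flat or compact.
\end{thm}

For orthonormal $e_1,e_2,e_3$, the span of $e_1$ and $e_2+ie_3$ is a PIC1 section, and on it \eqref{PIC1pinching} reads
\begin{equation}
\label{two_secs}
\sec(e_1,e_2)+\sec(e_1,e_3)\geq 2\e_0\scal.
\end{equation}
Summing gives $\Ric\geq (n-1)\e_0\scal\cdot g$. Theorem \ref{LT_thm} is therefore contained in the following statement, which is the one that we prove.

\begin{thm}[Main theorem]
\label{main_thm}
Let $(M^n,g)$, $n\geq 3$, be complete with $\KC\geq 0$. If there is a constant $\e>0$ for which
\begin{equation}
\label{Ric_pinching}
\Ric\geq\e\scal\cdot g
\end{equation}
at every point, then $(M,g)$ is flat or compact.
\end{thm}

Forerunners of Theorem \ref{LT_thm}, with stronger pinching and bounded curvature, are due to Chen-Zhu \cite{CZ}, Ni-Wu \cite{NW} and Brendle-Schoen \cite{BSsurvey}. The hypothesis $\KC\geq 0$ has since been removed from Theorem \ref{LT_thm}, by Deruelle-Schulze-Simon \cite{DSS24} under Euclidean volume growth and by Deruelle-Lee-Schulze-Simon-Topping \cite{DLSST} in general. We do not recover that extension. Theorem \ref{main_thm} weakens the other hypothesis, and answers Ni's question on Ricci pinched manifolds (see \cite{Ni}) in the class $\KC\geq 0$.

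The proof in \cite{LT} builds an immortal pinched Ricci flow on $M$ out of local flows, with curvature estimates obtained by a blow-up argument through two families of invariant cones. It then applies the classification of holonomy groups and blows down to an expanding soliton. None of these steps is needed here, because we convert the pinching into an integral estimate before any flow is run. Fix $p\in M$, and write
\begin{gather*}
r=d(p,\cdot),\qquad B_R=B(p,R),\qquad V(R)=\Vol B_R,\\
k(R)=R^2\fint_{B_R}\scal,\qquad \AVR=\lim_{R\to\infty}\frac{V(R)}{\omega_nR^n},
\end{gather*}
where $\omega_n$ is the volume of the Euclidean unit ball. The main new step is the following elementary result.

\begin{thm}
\label{decay_thm}
Let $(M^n,g)$, $n\geq 3$, be complete and non-compact, with $\sec\geq 0$, and suppose that \eqref{Ric_pinching} holds. Then
\begin{enumerate}
\item[(a)] $\liminf_{R\to\infty}k(R)<\infty$;
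\item[(b)] if $\AVR>0$, then $\liminf_{R\to\infty}k(R)=0$;
\item[(c)] if $n=3$, then $g$ is flat.
\end{enumerate}
\end{thm}

We combine it with a gap theorem in which pinching plays no role.

\begin{thm}[cf.\ Chan-Lee \cite{CL26}]
\label{gap_thm}
Let $(M^n,g)$, $n\geq 3$, be complete and contractible, with $\KC\geq 0$.
\begin{enumerate}
\item[(a)] If $\liminf_{R\to\infty}k(R)<\infty$, then $\AVR>0$.
\item[(b)] If $\liminf_{R\to\infty}k(R)=0$, then $g$ is flat.
\end{enumerate}
\end{thm}

After a reduction to contractible $M$, the two parts (a) give Euclidean volume growth, and the two parts (b) then give flatness.

With $\limsup$ in place of $\liminf$, Theorem \ref{gap_thm} is a recent result of Chan and Lee \cite[Theorem 1.2 and Corollary 1.5]{CL26}, whose proof constructs an immortal Ricci flow on $M$. We do not appeal to their result, but give a full proof that works at a single scale. As they do, we follow Cabezas-Rivas and Wilking \cite{CW} in flowing the double of a large convex set. The estimate for a scalar curvature integral weighted by the distance to the equator of the double, and the use of the Harnack inequality and of a Gromoll-Meyer injectivity radius bound, also have their counterparts in \cite{CL26}; see also \cite{CL25}. What is different here is that we bound the curvature created along the equator. We can then integrate over the whole closed manifold, and never need to return to a flow on $M$.

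\begin{rem}
Beyond classical comparison geometry and the standard theory of Ricci flow on closed manifolds, we quote a short-time estimate of Bamler, Cabezas-Rivas and Wilking, and Brendle's Harnack inequality. They are stated in Section \ref{tools_sect}, and neither involves pinching. The reduction to contractible $M$ uses a splitting theorem from \cite{CW}, which is not needed for Theorem \ref{LT_thm}; see Remark \ref{soul_rmk}.
\end{rem}

Theorem \ref{decay_thm} belongs to the study of curvature integrals under $\sec\geq 0$, for which see Petrunin \cite{Pet}. Linear growth of the scalar curvature integral in dimension three, as in Lemma \ref{lower_lem}, was obtained by Chan-Lee-Li \cite{CLL}, and the pairing of a non-negative tensor with the Hessian of a Busemann function also appears in \cite{TCP}. In K\"ahler geometry, Liu and Ni \cite{LN} have passed from Ricci pinching to flatness by way of an integral estimate and a gap theorem, using powers of the Ricci form; see also \cite{DJ,Yin}.

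\section{Convex functions and closed Ricci flows}
\label{tools_sect}

Here we collect the background that we need. Throughout the paper, $C_n$ denotes a constant that depends only on $n$ and may change from line to line.

Let $M$ be complete and non-compact with $\sec\geq 0$. Its Busemann function is
$$b(x)=\sup_\gamma\lim_{s\to\infty}\big(s-d(x,\gamma(s))\big),$$
where $\gamma$ ranges over the rays from $p$. The following facts are classical.

\begin{lma}
\label{busemann_lem}
The function $b$ is convex and $1$-Lipschitz, with $b(p)=0$. Moreover,
\begin{enumerate}
\item[(i)] for $c>0$, the set $\{b\leq c\}$ is homotopy equivalent to $M$;
\item[(ii)] $b\leq r$, and $b/r\to 1$ as $r\to\infty$;
\item[(iii)] from each $x\in M$ there is a ray $\gamma$ with $b(\gamma(s))=b(x)+s$.
\end{enumerate}
\end{lma}

\begin{proof}
For convexity and (i), see \cite[\S\S1--2]{CG}. If $x_j\to\infty$, then along a subsequence, minimising geodesics from $p$ to $x_j$ make angles $\alpha_j\to 0$ with a fixed ray, and Toponogov's theorem gives $b(x_j)\geq r(x_j)\cos\alpha_j$. This proves (ii). For (iii), take rays from $p$ that approach the supremum defining $b(x)$, and pass to a limit of their asymptotic rays from $x$.
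\end{proof}

The distributional Hessian of a convex function is a Radon measure with values in the non-negative symmetric tensors. Its absolutely continuous part is the pointwise Hessian, which exists almost everywhere by Alexandrov's theorem; see \cite{Ban}. Similarly, the Hessian comparison theorem says that $g-\Hess(r^2/2)$ is a non-negative tensor-valued measure.

We will also use the Greene-Wu mollification of $b$. The only non-standard feature of the next lemma is the exponent $2$, which is derived in Appendix \ref{moll_app}.

\begin{lma}
\label{moll_lem}
On any closed ball in $M$ there are smooth functions $b_\sigma$, for small $\sigma>0$, such that $b_\sigma\to b$ uniformly and $\nabla b_\sigma\to\nabla b$ in $L^1$ as $\sigma\to 0$, and
$$|\nabla b_\sigma|\leq 2,\qquad -C\sigma^2g\leq\Hess b_\sigma\leq C\sigma^{-1}g,$$
with $C$ independent of $\sigma$.
\end{lma}

On a closed manifold, the Ricci flow preserves isometries and the condition $\KC\geq 0$ \cite{BS}. We need the following two further results.

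\begin{thm}[{\cite[Theorem 2]{BCW}}]
\label{BCW_thm}
Given $n$ and $v_0>0$, there exist $C,\tau>0$ as follows. If a closed $n$-manifold has $\KC\geq-\kappa$ for some $\kappa\in[0,1]$, and each of its unit balls has volume at least $v_0$, then its Ricci flow exists on $[0,\tau]$ and satisfies $\KC\geq-C\kappa$ and $|\Rm|\leq C/t$.
\end{thm}

\begin{thm}[Trace Harnack inequality \cite{Bre}]
\label{harnack_thm}
A Ricci flow with $\KC\geq 0$ on a closed manifold, defined for $t\in[0,T]$, satisfies
$$\partial_t\scal+\frac{\scal}{t}+2\langle\nabla\scal,X\rangle+2\Ric(X,X)\geq 0$$
for all $t\in(0,T]$ and all tangent vectors $X$.
\end{thm}

\section{Integral estimates under Ricci pinching}
\label{static_sect}

In this section we prove Theorem \ref{decay_thm}. Thus $M^n$, $n\geq 3$, is complete and non-compact with $\sec\geq 0$. We will estimate
$$a(R):=\int_{B_R\setminus B_{R/2}}\scal$$
from both sides, each time by pairing a non-negative tensor of known divergence with the Hessian of a convex function. Fix smooth cut-off functions $\varphi_R:M\to[0,1]$, supported in $B_R$, with $\varphi_R=1$ on $B_{R/2}$ and $|\nabla\varphi_R|\leq 4/R$.

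For the lower bound we use the tensor $G=\frac12\scal\cdot g-\Ric$, which is divergence free. If $e_1,\ldots,e_n$ is an orthonormal basis, then $G(e_1,e_1)=\sum_{1<i<j}\sec(e_i,e_j)$. Hence
\begin{equation}
\label{G_bounds}
0\leq G\leq\tfrac12\scal\cdot g,\qquad 0\leq\Ric\leq\tfrac12\scal\cdot g.
\end{equation}

\begin{lma}
\label{lower_lem}
If $\Ric>0$ at some point, then there exists $c_0>0$ such that $a(R)\geq c_0R$ for all large $R$.
\end{lma}

\begin{proof}
The function $f=\log(1+e^b)$ is convex and $1$-Lipschitz, so $\mu=\langle G,\Hess f\rangle$ is a non-negative measure, and
$$\mu(B_{R/2})\leq\int\varphi_R\,d\mu=-\int G(\nabla f,\nabla\varphi_R)\leq\frac2R\,a(R).$$
It suffices to show that $\mu\neq 0$. We check that its density is positive at any point $x$ where $\Ric>0$ and $b$ is twice differentiable.

At $x$, the kernel of $G$ has dimension at most one, because in any orthonormal basis
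$$G(e_1,e_1)+G(e_2,e_2)=\sum_{i\geq 3}\Ric(e_i,e_i)>0.$$
Let $\gamma$ be the ray from Lemma \ref{busemann_lem}(iii), and $\nu=\gamma'(0)$. For each $L>0$, the function $b(x)+L-d(\cdot,\gamma(L))$ is smooth near $x$ and touches $b$ from below there. Thus $\nabla b(x)=\nu$, and the second variation formula gives
$$\tr_{\nu^\perp}\Hess b(x)\geq\int_0^L\Big(1-\frac sL\Big)^2\Ric(\gamma',\gamma')\,ds-\frac{n-1}L,$$
which is positive for large $L$. Now $\Hess f(x)$ is a combination of $\Hess b\geq 0$ and $db\otimes db$ with positive coefficients, so its kernel is a proper subspace of $\nu^\perp$. It therefore has rank at least two, and $\langle G,\Hess f\rangle>0$ at $x$.
\end{proof}

The upper bound is expressed in terms of the measure
$$A=g-\Hess(r^2/2)\geq 0.$$
Fix a smooth non-increasing $\psi:\R\to[0,1]$ with $\psi=1$ on $(-\infty,2]$ and $\psi=0$ on $[3,\infty)$, put $\xi(s)=n\psi(s)+s\psi'(s)$, and define
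$$D(R):=\int\psi(r/R)\,d(\tr A)=\int_M\xi(r/R)=-\int_0^3\xi'(s)V(sR)\,ds.$$
Both equalities are integrations by parts. By Bishop-Gromov,
\begin{equation}
\label{D_bounds}
D(R)\leq n3^nV(R)\qquad\text{and}\qquad\lim_{R\to\infty}R^{-n}D(R)=0.
\end{equation}
Indeed, $\xi\leq n$, and the limit is $n\omega_n\AVR$ times $\int_0^3\xi s^{n-1}ds=\int_0^3(s^n\psi)'ds=0$.

\begin{lma}
\label{upper_lem}
If \eqref{Ric_pinching} holds, then there exists $C<\infty$ such that for all large $R$,
$$a(R)\leq C\big(R^{-2}D(R)+R^{-1}\big).$$
\end{lma}

\begin{proof}
Let $S=(\tr A)g-A$, so that $0\leq S\leq(\tr A)g$. The identity $\dv\Hess u=d\Delta u+\Ric(\nabla u,\cdot)$ is linear in $u$ and so holds for distributions. With $u=r^2/2$ it gives
$$\dv S=r\Ric(\nabla r,\cdot).$$
We test this against $\varphi\nabla b_\sigma$, where $\varphi=\varphi_{2R}$:
\begin{align*}
\int\varphi\,r\Ric(\nabla r,\nabla b_\sigma)
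&=-\int\varphi\langle S,\Hess b_\sigma\rangle-\int S(\nabla\varphi,\nabla b_\sigma)\\
&\leq\Big(O(\sigma^2)+\frac4R\Big)D(R).
\end{align*}
Letting $\sigma\to 0$ with $R$ fixed, we obtain
\begin{equation}
\label{mixed}
\int\varphi\,r\Ric(\nabla r,\nabla b)\leq\frac4R\,D(R).
\end{equation}
Convexity of $b$ along minimising geodesics from $p$ gives $\langle\nabla b,\nabla r\rangle\geq b/r$ almost everywhere. Since $b/r\to 1$ and $|\nabla b|\leq 1$, there exists $R_0$ such that $|\nabla b-\nabla r|\leq\e$ almost everywhere outside $B_{R_0}$. There, \eqref{Ric_pinching} and \eqref{G_bounds} imply that $\Ric(\nabla r,\nabla b)\geq\frac\e2\scal$. For $R\geq 2R_0$, the left-hand side of \eqref{mixed} is thus at least $\frac\e4Ra(R)-\int_{B_{R_0}}r\scal$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay_thm}]
We may assume that $g$ is not flat. By \eqref{Ric_pinching}, $\Ric>0$ somewhere, so both lemmas apply. The lower bound allows us to absorb the term $R^{-1}$ in the upper bound, leaving
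\begin{equation}
\label{sandwich}
c_0R\leq a(R)\leq CR^{-2}D(R)
\end{equation}
for large $R$. If $n=3$, this contradicts \eqref{D_bounds}, which proves (c).

In general, $m(R)=\int_{B_R}\scal$ grows at least linearly, so we cannot have $m(R)<\frac32m(R/2)$ for all large $R$. Hence $m(R_i)\leq 3a(R_i)$ along some sequence $R_i\to\infty$, and \eqref{sandwich} gives $k(R_i)\leq 3CD(R_i)/V(R_i)$. Parts (a) and (b) now follow from the two statements in \eqref{D_bounds}.
\end{proof}

\section{A priori estimates for doubles}
\label{flow_sect}

In this section we bound from below the volume of a closed manifold with a reflection symmetry, in terms of its average scalar curvature.

\begin{defn}
A \emph{double} is a closed Riemannian manifold $N^n$, $n\geq 3$, homotopy equivalent to $S^n$, together with an isometric involution $\iota$ whose differential at some fixed point is the reflection in a hyperplane.
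\end{defn}

The component $\Sigma$ of the fixed set through that point is a totally geodesic hypersurface, the \emph{equator}. As $N$ is simply connected, $\Sigma$ divides it into two halves, and $\iota$ exchanges them. Let $\Omega$ be one closed half, and write
$$\rho(x)=d(x,\Sigma)=\tfrac12d(x,\iota x).$$
Folding is a $1$-Lipschitz retraction $N\to\Omega$. Hence any two points of $\Omega$ are joined by a minimising geodesic within $\Omega$. Moreover, the $\mathbb{Z}_2$-homology of $\Omega$ injects into that of $N$ and vanishes in degree $n$, so it is that of a point.

Suppose that $\sec\geq 0$. By the soul construction \cite[\S\S1--2]{CG}, $\rho$ is concave on $\Omega$, and the set where it is maximal contains a closed submanifold, the soul, that is totally convex in $\Omega$ and is a deformation retract of $\Omega$. In view of the homology, \emph{the soul is a point $o$, and so no non-constant geodesic loop at $o$ lies within $\Omega$}.

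A double remains a double under Ricci flow, with the same equator. A subscript $t$ will indicate that a quantity is computed with respect to $g(t)$.

\begin{lma}
\label{mass_lem}
Let $g(t)$, $t\in[0,T]$, be a Ricci flow on a double, with $\diam\leq 10$ and $\sec\geq-\kappa$ throughout, where $\kappa\geq 0$. For $\lambda\geq 0$, set
$$E(t)=\int_N(\scal+n^2\kappa)\cosh(\lambda\rho_t)\,d\Vol_t.$$
Then $E(t)\leq\exp\big(\lambda^2t+C_n(1+\lambda)\kappa t\big)E(0)$.
\end{lma}

\begin{proof}
Put $u=\scal+n^2\kappa\geq n\kappa$ and $w=\cosh(\lambda\rho_t)$. By \eqref{G_bounds}, a curvature tensor with $\sec\geq 0$ has $2|\Ric|^2\leq\scal^2$. Applying this to $\Rm+\kappa I$ gives
$$(\partial_t-\Delta)u=2|\Ric|^2\leq u\scal+C_n\kappa u.$$
Since $\Ric\geq-(n-1)\kappa g$ and $\Sigma$ is totally geodesic, both $\partial_t\rho$ and $\Delta\rho$ are at most $(n-1)\kappa\rho$, the latter in the sense of distributions on $N\setminus\Sigma$. Near $\Sigma$ the function $w$ is smooth, being an even function of the signed distance. Therefore
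$$(\partial_t+\Delta)w\leq(\lambda^2+C_n\lambda\kappa)w$$
weakly on all of $N$. As $\partial_t\,d\Vol_t=-\scal d\Vol_t$, the Lipschitz function $E$ satisfies $E'\leq(\lambda^2+C_n(1+\lambda)\kappa)E$ almost everywhere.
\end{proof}

\begin{prop}
\label{volume_prop}
Given $n\geq 3$, $\Lambda>0$ and $\eta\in(0,\frac1{10}]$, there exist $v(n,\Lambda)>0$ and $\lambda(n,\Lambda,\eta)>0$ with the following properties. Let $N^n$ be a double with $\KC\geq 0$, $\diam N\leq 10$ and $\ell:=\max\rho\geq\frac12$.
\begin{enumerate}
\item[(a)] If $\fint_N\scal\leq\Lambda$, then $\Vol N\geq v$.
\item[(b)] If $\fint_N\scal\cdot\cosh(\lambda\rho)\leq\Lambda$, then $\Vol N\geq 2(1-\eta)\,\omega_n(\ell-\eta)^n$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat both parts together, taking $\eta=\frac1{10}$ and $\lambda=0$ in case (a). Write $V_0=\Vol N$, and set
$$s=\frac\eta{10},\qquad\beta=\frac12\Big(\frac s{10}\Big)^n,\qquad T=\min\Big\{\frac\beta\Lambda,\frac{s\beta}{2n}\Big\}.$$
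Let $g(t)$ be the maximal Ricci flow starting at $N$. It has $\KC\geq 0$, so it is non-increasing in $t$.

\medskip
\emph{Step 1: volume.} In both cases, Lemma \ref{mass_lem} with $\kappa=\lambda=0$ shows that the total scalar curvature never exceeds $\Lambda V_0$. Hence no subset of $N$ loses more than $\Lambda V_0t$ of its volume by time $t$. Bishop-Gromov gives $\Vol_0B_{g(0)}(x,s)\geq 2\beta V_0$ for all $x$, and so
\begin{equation}
\label{vol_persist}
\Vol_tB_{g(0)}(x,s)\geq\beta V_0
\end{equation}
for $t\leq T$, while the flow exists. In particular the volume stays bounded below and the diameter stays bounded above, so by Theorem \ref{BCW_thm} the flow exists on the whole of $[0,T]$.

\medskip
\emph{Step 2: distance to the equator.} We claim that
\begin{equation}
\label{dist_persist}
\rho_0-3s\leq\rho_t\leq\rho_0\qquad\text{for }t\in[0,T].
\end{equation}
First we bound the area of $\Sigma$. At time zero, pick $q\in\Omega$ with $\rho_0(q)=\ell$, and contract $\Omega$ towards $q$ along minimising geodesics by a factor $1-\alpha$. The image has volume at least $(1-\alpha)^nV_0/2$ by volume comparison, and lies in $\{\rho_0\geq\alpha\ell\}$ by concavity. By symmetry, $\Vol_0\{\rho_0<\alpha\ell\}\leq n\alpha V_0$, and letting $\alpha\to 0$ yields
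$$2\Area_t\Sigma\leq 2\Area_0\Sigma\leq nV_0/\ell\leq 2nV_0.$$

At time $t$, let $J$ be the Jacobian of the normal exponential map of $\Sigma$ along a unit speed normal geodesic $\gamma$, so that $J(0)=1$ and $J'(0)=0$. Before the cut locus, the Riccati inequality $(J'/J)'\leq-\Ric(\gamma',\gamma')$ gives
$$-\partial_t\rho=\int_0^\rho\Ric(\gamma',\gamma')\leq-J'/J.$$
Multiplying by $J$ and integrating over all normal geodesics, we find that $\int_N(-\partial_t\rho)\,d\Vol_t\leq 2\Area_t\Sigma$. Since the volume form is non-increasing,
$$\int_N(\rho_0-\rho_t)\,d\Vol_t\leq 2nV_0t\leq s\beta V_0.$$
The integrand is non-negative and is $2$-Lipschitz for $g(0)$. If it exceeded $3s$ at $x$, then it would exceed $s$ on $B_{g(0)}(x,s)$, contradicting \eqref{vol_persist}. This proves \eqref{dist_persist}.

\medskip
\emph{Step 3: curvature.} Let $0<t\leq T/2$, $x\in N$ and $y\in B_{g(0)}(x,s)$. Join $x$ to $y$ by a $g(0)$-geodesic $\gamma:[t,2t]\to N$ of speed at most $s/t$. By Theorem \ref{harnack_thm} with $X=\gamma'/2$, the function $H(\tau)=\tau\scal(\gamma(\tau),\tau)$ satisfies $H'\geq-\frac{s^2}{2t^2}H$. Therefore
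$$\scal(x,t)\leq 2e^{s^2/2t}\scal(y,2t).$$
By \eqref{dist_persist} we also have $\frac12e^{\lambda(\rho_0(x)-4s)}\leq\cosh(\lambda\rho_{2t}(y))$. We multiply these two inequalities and integrate over $y\in B_{g(0)}(x,s)$ with respect to $\Vol_{2t}$. Using \eqref{vol_persist} and Lemma \ref{mass_lem}, we arrive at
$$\scal(x,t)\leq\frac{4\Lambda}\beta\exp\Big(\frac{s^2}{2t}+2\lambda^2t-\lambda\big(\rho_0(x)-4s\big)\Big).$$
In case (a) take $t=T/2$. In case (b) take $\lambda=s/t$, where $t=t(n,\Lambda,\eta)$ will be fixed below. Then $g(t)$ has $\sec\leq K$ on $\{\rho_0\geq 7s\}$, where
$$K=\frac{4\Lambda}\beta e^{s^2/2t}\ \text{ in case (a)},\qquad K=\frac{4\Lambda}\beta e^{-s^2/2t}\ \text{ in case (b)}.$$

\medskip
\emph{Step 4: a ball about the soul.} Let $o$ be the soul of $(\Omega,g(t))$. By \eqref{dist_persist}, $\rho_t(o)\geq\ell-3s$, so $B_{g(t)}(o,\ell-\eta)$ lies within $\Omega\cap\{\rho_0\geq 7s\}$. This ball has $\sec\leq K$ and contains no non-constant geodesic loop at $o$. By Klingenberg's lemma, the injectivity radius at $o$ is at least $L=\min\{\ell-\eta,\pi/\sqrt K\}$. G\"unther's inequality now gives
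$$\frac{V_0}2\geq\Vol_t\Omega\geq n\omega_n\int_0^L\Big(\frac{\sin(\sqrt Kz)}{\sqrt K}\Big)^{n-1}dz.$$
Since $\ell-\eta\geq\frac25$, this proves (a). In case (b) we have $K\to 0$ as $t\to 0$, while $\ell\leq 10$. We can thus fix $t=t(n,\Lambda,\eta)$ so small that $L=\ell-\eta$ and the right-hand side is at least $(1-\eta)\omega_nL^n$.
\end{proof}

\section{Existence of doubles and proof of the main theorem}
\label{exist_sect}

It remains to produce doubles from $M$. As in \cite{CW}, we round off the double of a sublevel set of $b$ inside $M\times\R$, and remove the resulting negative curvature by passing to a limit of Ricci flows. We give the construction in full because we must keep track of the total scalar curvature.

\begin{prop}
\label{double_prop}
For $n\geq 3$ there exists $C_0(n)>0$ as follows. Let $M^n$ be complete and contractible with $\KC\geq 0$, and suppose that $b\geq r-\eta$ on $B_4$, where $\eta\in(0,\frac1{10}]$. Then for each $\lambda\geq 0$ there exist $c\in[1,2]$ and a double $N^n$, with $\KC\geq 0$ and $\diam N\leq 10$, such that
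\begin{enumerate}
\item[(i)] $\max\rho\geq c-\eta$ and $\Vol N\leq 2V(c+\eta)$;
\item[(ii)] $\displaystyle\fint_N\scal\cdot\cosh(\lambda\rho)\leq C_0\Big(1+\cosh(10\lambda)\fint_{B_4}\scal\Big)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f=b_\sigma$ on $B_4$, with $\sigma$ small, and set $\delta=\sigma^{3/2}$. Constants $C$ may depend on $M$ but not on $\sigma$, and $o(1)$ refers to the limit $\sigma\to 0$.

\medskip
\emph{Step 1: a hypersurface.} We have $r-\eta-o(1)\leq f\leq r+o(1)$. Where $f\geq\frac12$, the lower Hessian bound shows that the derivative of $f$ along any minimising geodesic from $p$ is at least $f/r-o(1)\geq\frac12$. For $c\in[\frac12,2]$, the set $\Omega_c=\{f\leq c\}\subset B_3$ is therefore a smooth compact domain that contains all minimising geodesics from $p$ to its points, and it deformation retracts onto $\Omega_{1/2}$. If $c\in[1,2]$ then $\Omega_{1/2}\subset\{b\leq\frac34\}\subset\Omega_c$, so $\Omega_c$ is contractible by Lemma \ref{busemann_lem}(i).

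Fix a smooth convex function $\chi:\R\to[0,\infty)$ that vanishes precisely on $(-\infty,-1]$ and has $\chi(0)=1$. For $c\in[1,2]$ to be chosen, define
$$N_\sigma=\{F=1\}\subset B_4\times\R,\qquad F(x,z)=\chi\Big(\frac{f(x)-c}\delta\Big)+\frac{z^2}{\delta^2}.$$
On $N_\sigma$, either $z^2/\delta^2\geq\frac12$ or $\chi'\geq\chi\geq\frac12$. As $|\nabla f|\geq\frac12$ wherever $\chi'\neq 0$, we have
\begin{equation}
\label{gradF}
\delta|\nabla F|\geq\max\{\tfrac14,\tfrac12\chi'\}.
\end{equation}
So $N_\sigma$ is a smooth hypersurface. It consists of two isometric copies of $\{f<c-\delta\}$, at heights $z=\pm\delta$, joined by the collar $Z=N_\sigma\cap\{f\geq c-\delta\}$. Topologically it is two copies of the contractible manifold $\Omega_c$ glued along their boundary, so it is a simply connected homology sphere. With the reflection $z\mapsto-z$, it is thus a double.

\medskip
\emph{Step 2: its curvature.} The second fundamental form of $N_\sigma$ is $P+Q$, where $P$ and $Q$ are the restrictions to $TN_\sigma$ of
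$$\frac{\chi''df^2+2dz^2}{\delta^2|\nabla F|}\qquad\text{and}\qquad\frac{\chi'\Hess f}{\delta|\nabla F|}$$
respectively. On $TN_\sigma$ the forms $df$ and $dz$ are linearly dependent, so $P$ has rank at most one. By \eqref{gradF} and Lemma \ref{moll_lem}, for small $\sigma$,
$$0\leq P\leq C_n/\delta,\qquad Q\geq-C\sigma^2,\qquad|Q|\leq 2|\Hess f|\leq 1/\delta.$$
The principal curvatures thus lie in $[-C\sigma^2,C_n/\delta]$. By the Gauss equation, the curvature operator of $N_\sigma$ is the restriction of that of $M\times\R$, which has $\KC\geq 0$, plus an operator whose eigenvalues are the products of pairs of principal curvatures. Using also that $(\tr P)^2-|P|^2=0$, we deduce that
\begin{equation}
\label{N_curv}
\KC_{N_\sigma}\geq-C\sigma^2/\delta=-C\sqrt\sigma,\qquad|\scal_{N_\sigma}|\leq C+\frac{C_n}\delta|\Hess f|.
\end{equation}

\medskip
\emph{Step 3: the choice of $c$.} The map $(x,z)\mapsto(f(x)-c,z)$ sends $Z$ onto a plane arc that is independent of $c$ and has length at most $C_n\delta$. Its fibres are level sets of $f$, and its differential has norm at least $\frac12$. By lifting the arc, we see that each point of $Z$ is within distance $C_n\delta$ of the equator and of both ends of $Z$. Moreover, applying the coarea formula to this map and then to $f$ gives
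$$\int_1^2\Big(\int_Zw\Big)dc\leq C_n\delta\int_{B_3}w$$
for any continuous $w\geq 0$ on $B_4$. We take $w=1+|\Hess f|\leq 2+\Delta f$. Integrating by parts against a cut-off function shows that $\int_{B_3}w\leq C_nV(4)$. We can therefore choose $c=c_\sigma$ so that $\int_Zw\leq C_n\delta V(4)$, and then \eqref{N_curv} gives
$$\Vol Z=o(1),\qquad\int_Z|\scal_{N_\sigma}|\leq C_nV(4)+o(1).$$

Pass to a sequence $\sigma\to 0$ along which $c_\sigma$ converges, and from now on write $c$ for the limit. Each half of $N_\sigma$ lies within distance $c+\eta+o(1)$ of its copy of $p$, and the projection to $M$ is $1$-Lipschitz. Consequently,
\begin{gather*}
\diam N_\sigma\leq 9,\qquad\rho(p,\delta)\geq c-o(1),\\
2V(\tfrac12)\leq\Vol N_\sigma\leq 2V(c+\eta)+o(1).
\end{gather*}
Since $\rho=o(1)$ on $Z$, we also have
$$\int_{N_\sigma}|\scal|\cosh(\lambda\rho)\leq E_0+o(1),\qquad E_0:=C_nV(4)+2\cosh(10\lambda)\int_{B_4}\scal.$$

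\medskip
\emph{Step 4: the limit.} By Bishop-Gromov and Theorem \ref{BCW_thm}, the Ricci flows $g_\sigma(t)$ starting at $N_\sigma$ exist on a common interval $[0,\tau]$, with $\KC\geq-C\sqrt\sigma$ and $|\Rm|\leq C/t$. The first bound gives $g_\sigma(t)\leq(1+o(1))g_\sigma(0)$. The second gives $d_t\geq d_0-C\sqrt t$, by the Hamilton-Perelman distance estimate \cite[Lemma 8.3(b)]{Per}. Fix $t\in(0,\tau]$, independent of $\sigma$, so small that
$$C\sqrt t\leq\eta,\qquad e^{\lambda^2t}\leq 2,\qquad 2tE_0\leq V(\tfrac12).$$
Lemma \ref{mass_lem}, with $\kappa=C\sqrt\sigma$, gives $E\leq 2E_0+o(1)$ on $[0,t]$. As $E$ bounds the rate of loss of volume, $g_\sigma(t)$ has volume at least $V(\frac12)-o(1)$.

By Shi's estimates and Cheeger-Gromov compactness, a subsequence of $(N_\sigma,g_\sigma(t))$ converges smoothly to a closed manifold $N$ with $\KC\geq 0$, diffeomorphic to $N_\sigma$ for small $\sigma$. The reflections, being isometries, subconverge smoothly and make $N$ a double, and the functions $\rho=\frac12d(\cdot,\iota\,\cdot)$ converge uniformly. The diameter bound and (i) follow. So does (ii), because $\int_N\scal\cdot\cosh(\lambda\rho)\leq 2E_0$ and $\Vol N\geq V(\frac12)\geq 8^{-n}V(4)$.
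\end{proof}

\begin{proof}[Proof of Theorem \ref{gap_thm}]
Choose $R_i\to\infty$ along which $k$ tends to its lower limit. Consider the metrics $g_i=(4/R_i)^2g$, with volume functions $V_i$. For $g_i$ we have $\fint_{B_4}\scal=k(R_i)/16$, and $V_i(R)\to\AVR\cdot\,\omega_nR^n$ locally uniformly. Given $\eta\in(0,\frac1{10}]$, Lemma \ref{busemann_lem}(ii) shows that Proposition \ref{double_prop} applies to $g_i$ for all large $i$.

(a) Take $\eta=\frac1{10}$ and $\lambda=0$. The resulting doubles satisfy the hypothesis of Proposition \ref{volume_prop}(a) with $\Lambda$ independent of $i$. Hence $2V_i(3)\geq v(n,\Lambda)$, and $\AVR>0$.

(b) Fix $\eta$, let $\Lambda=2C_0$, and take $\lambda=\lambda(n,\Lambda,\eta)$ from Proposition \ref{volume_prop}. Since $k(R_i)\to 0$, the resulting doubles satisfy the hypothesis of part (b) of that proposition for large $i$. Thus
$$V_i(c_i+\eta)\geq(1-\eta)\,\omega_n(c_i-2\eta)^n$$
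for some $c_i\in[1,2]$. Letting $i\to\infty$ and then $\eta\to 0$ gives $\AVR\geq 1$, so $g$ is flat by the equality case of Bishop-Gromov.
\end{proof}

We can now prove the main theorem, and with it Theorem \ref{LT_thm}.

\begin{proof}[Proof of Theorem \ref{main_thm}]
Suppose that $M$ is non-compact. We must show that it is flat, so we may replace it by its universal cover. By \cite[Theorem 1.2]{CW}, a complete non-compact simply connected manifold with $\KC\geq 0$ is a Riemannian product $S\times Y$, where $S$ is its soul and $Y$ is diffeomorphic to a Euclidean space. If $S$ were not a point then, being closed and simply connected, it would have $\scal_S(x)>0$ for some $x$. Applying \eqref{Ric_pinching} along $\{x\}\times Y$ would give $Y$ a positive lower Ricci bound, contrary to Bonnet-Myers. Hence $M$ is contractible.

Theorems \ref{decay_thm}(a) and \ref{gap_thm}(a) now show that $\AVR>0$. Theorems \ref{decay_thm}(b) and \ref{gap_thm}(b) then show that $g$ is flat.
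\end{proof}

\begin{rem}
\label{soul_rmk}
Under \eqref{PIC1pinching}, contractibility follows without the splitting theorem. A simply connected soul $S$ that is not a point has dimension at least two. Every plane spanned by a vector tangent to $S$ and a vector normal to $S$ has zero curvature \cite[Theorem 3.1]{CG}, so \eqref{two_secs} forces $\scal=0$ along $S$. The totally geodesic submanifold $S$ would then be closed, flat and simply connected, which is impossible.
\end{rem}

\appendix

\section{Mollifying the Busemann function}
\label{moll_app}

On a general manifold, mollifying a convex Lipschitz function at scale $\sigma$ loses convexity by at most $O(\sigma)$. When $\sec\geq 0$ the leading error term has a favourable sign, and this gives the bound $O(\sigma^2)$ that we used in \eqref{N_curv}.

\begin{proof}[Proof of Lemma \ref{moll_lem}]
Let $\zeta\geq 0$ be a smooth radial function of integral one, supported in the unit ball of $\R^n$. Following Greene and Wu \cite{GW}, set
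$$b_\sigma(x)=\int_{T_xM}b(\exp_x\sigma v)\,\zeta(v)\,dv.$$
Smoothness, the convergence statements, and the bounds $|\nabla b_\sigma|\leq 1+o(1)$ and $|\Hess b_\sigma|\leq C/\sigma$ follow as for the Euclidean convolution of a $1$-Lipschitz function. It remains to bound $\Hess b_\sigma(e,e)$ from below for a unit vector $e\in T_xM$. All constants below are uniform for $x$ in the given ball.

Extend each $v\in T_xM$ with $|v|\leq 1$ to a parallel field $v(s)$ along $\gamma(s)=\exp_x(se)$. Let $y_v(s)=\exp_{\gamma(s)}(\sigma v(s))$, and let $a_v$ be the covariant acceleration of $y_v$ at $s=0$. For almost every $v$, the function $b$ is differentiable at $y_v(0)$, and then convexity gives
$$b(y_v(s))+b(y_v(-s))-2b(y_v(0))\geq s^2\,db(a_v)-C|s|^3.$$
Since $b_\sigma(\gamma(s))=\int b(y_v(s))\zeta(v)\,dv$, it follows that
$$\Hess b_\sigma(e,e)\geq\int db(a_v)\,\zeta(v)\,dv.$$

At $\sigma=0$ we have $a_v=0$. Commuting derivatives shows that there $\nabla_\sigma a_v=\mathcal{J}v$, where $\mathcal{J}$ is the Jacobi operator, the symmetric map with $\langle\mathcal{J}v,v\rangle=\Rm(v,e,v,e)\geq 0$. Hence $a_v=\sigma\mathcal{J}v+O(\sigma^2)$ in normal coordinates at $x$. Choose these coordinates to diagonalise $\mathcal{J}$, with eigenvalues $\mu_i\geq 0$, and write $\tilde b=b\circ\exp_x$. Then
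$$\Hess b_\sigma(e,e)\geq\sigma\sum_i\mu_i\int v_i\,(\partial_i\tilde b)(\sigma v)\,\zeta(v)\,dv-C\sigma^2.$$
Straight lines in these coordinates have bounded covariant acceleration, so $\tilde b(w)+C|w|^2$ is convex near the origin. Thus $\partial_i\tilde b(w)+2Cw_i$ is non-decreasing in $w_i$. Because $\zeta$ is even in $v_i$, each integral in the sum is at least $-2C\sigma$, and the lemma follows.
\end{proof}

\end{document}
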